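# Finite Syntax for Split Preorders and Other Categories of Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Došen and Petrić gave finite presentations of the categories of split preorders and split equivalences. These are the categories of the Boolean relations definable, with conjunction and the existential quantifier, from implication and from equality respectively. We decide the question of finite presentability for every finite set $\Gamma$ of Boolean relations. The category determined by $\Gamma$ is finitely presented if and only if $\Gamma$ defines implication, or defines neither $x\vee y$ nor $\neg x\vee\neg y$. If inequations are allowed, a finite presentation always exists, and this fails on every larger domain. With truth values in a finite commutative integral quantale, split preorders are always finitely presented, while split equivalences are so exactly when the quantale is idempotent. Finally, all the Boolean categories are maximal: any new equation trivializes them.

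## 1. Introduction

Divide the points of a finite preorder into $n$ inputs and $m$ outputs. The result is a *split preorder* from $n$ to $m$. To compose two of these, one glues the outputs of the first to the inputs of the second, takes the transitive closure, and erases the glued points. For example, erasing a point $y$ that lies above two inputs and below two outputs amounts to the equivalence of

$$\exists y\,(x_1\le y\ \&\ x_2\le y\ \&\ y\le z_1\ \&\ y\le z_2)\qquad\text{and}\qquad \bigwedge_{i,j}x_i\le z_j .$$

Došen and Petrić [DP] presented by generators and equations the category $\mathit{SplPre}$ of split preorders and its subcategory $\mathit{Gen}$ of split equivalences. Read as presentations of symmetric monoidal categories, their presentations are finite. They also proved that both categories are maximal.

A preorder is determined by its monotone maps into $\{0,1\}$. So $\mathit{SplPre}$ is the category of the Boolean relations definable from $\le$ with $\&$, $\exists$ and equality, and $\mathit{Gen}$ is the category of those definable from equality alone. Every set $\Gamma$ of relations on a finite set gives in the same manner a category $\mathcal P(\Gamma)$. One would like to know whether $\mathcal P(\Gamma)$ is finitely presented whenever $\Gamma$ is finite.

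We show that this is false, and for Boolean relations we find all the exceptions. The category $\mathcal P(\Gamma)$ has no finite presentation exactly when $\Gamma$ defines $x\vee y$ or $\neg x\vee\neg y$, but not $x\le y$ (Theorem 2). Thus the relations definable with two-literal clauses, or with Horn clauses, have a finite syntax, and those definable from $x\vee y$ alone have none. The exceptions disappear if we allow inequations.

We then replace $\{0,1\}$ by a finite commutative integral quantale $Q$. Split $Q$-valued preorders always have a finite presentation, which we write down (Theorem 1). Split $Q$-valued equivalences have one, with or without inequations, exactly when $Q$ is idempotent (Theorem 3). Hence two is the largest domain size for which inequations always suffice. Maximality extends to all the Boolean categories (Theorem 4).

Several individual cases were known. Besides [DP], presentations of $\mathit{Gen}$ may be found in [CF] and [Ea]. Partial equivalence relations, which correspond to $\Gamma=\{x=0\}$, are treated in [Za], and linear and affine relations in [BSZ] and [BPSZ]. The case of all Boolean relations rests on Boole's elimination of a variable, and we do not claim it as new. Closest in spirit is [GPZ], which axiomatizes with inequations the monotone Boolean relations, in a category whose identity arrow is $\le$. That calculus has all clauses at its disposal, whereas our question is what happens when the language is restricted. Our results parallel those of Lyndon [Ly] and Murskii [Mu] on the identities of algebras with two and with three elements.

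The positive results come from a quantifier-free normal form. An equation can erase a bound variable only if it covers all the occurrences of that variable. So the difficulty is to erase, with finitely many equations, variables with arbitrarily many occurrences. Implication lets us distribute these occurrences among several variables. This idea is taken from the derivation of the equations $(\eta\;k\cdot l)$ in [DP, Section 7]. For disjunction without implication we show that no finite set of equations can do this.

We do not classify arbitrary sets of relations on three or more elements, and we add nothing concerning the third category of [DP], the category $\mathit{Rel}$. From the literature we use Post's classification, the Galois connection between relations and operations, and the description of free Frobenius structures by hypergraphs. Each is stated where it is needed.

## 2. The categories $\mathcal P(\Gamma)$, $\mathit{SplPre}(Q)$ and $\mathit{Gen}(Q)$

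Let $A$ be a finite set with at least two elements, and let $\Gamma$ be a set of relations on $A$. *Formulas* are built with $\&$ and $\exists$ from $\top$ and from the *atoms* $x=y$ and $R(\bar x)$, for $R\in\Gamma$. A formula comes with a *context*, a finite list of distinct variables that includes its free variables. Two formulas in the same context are *equivalent* when they define the same relation on $A$.

Let $\langle\Gamma\rangle$ be the set of relations defined by formulas. We call $\Gamma$ a *plain basis* when quantifier-free formulas suffice to define them all. The members of $\Gamma$ are assumed nonempty, except that the empty nullary relation $\bot$ is admitted when the other members define it. A *polymorphism* of $\Gamma$ is an operation on $A$ that preserves every member of $\Gamma$. A nonempty relation belongs to $\langle\Gamma\rangle$ if and only if all polymorphisms preserve it ([Ge], [BKKR]).

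The objects of $\mathcal P(\Gamma)$ are the finite ordinals. Its arrows from $n$ to $m$ are the members of $\langle\Gamma\rangle$ of arity $n+m$, composed as relations between $A^n$ and $A^m$. With the cartesian product of relations it is a *prop*, i.e. a symmetric strict monoidal category whose product on objects is addition.

Throughout, $Q$ is a finite lattice with $0\ne1$, with an associative and commutative multiplication that has the top $1$ as unit and distributes over all joins, including the empty one. A *$Q$-preorder* on $X$ is a map $d\colon X^2\to Q$ with

$$d(x,x)=1,\qquad d(x,y)\,d(y,z)\le d(x,z)$$

(cf. [La]). If it is symmetric, it is a *$Q$-equivalence*. Above every $w\colon X^2\to Q$ there is a least $Q$-preorder $w^*$, given by joins of products along paths.

The arrows of $\mathit{SplPre}(Q)$ from $n$ to $m$ are the $Q$-preorders on the disjoint union of $n$ and $m$. They are composed by gluing, applying $^*$ and erasing. The $Q$-equivalences make the subcategory $\mathit{Gen}(Q)$. For $Q=\{0,1\}$ these are the categories of [DP].

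On $A=Q$ let $L_q(x,y)$ mean $qx\le y$, and let $E_q(x,y)$ mean $L_q(x,y)\ \&\ L_q(y,x)$. Put

$$\mathrm{Sol}(w)=\{f\in Q^X\mid f(x)\,w(x,y)\le f(y)\text{ for all }x,y\}.$$

**Representation Lemma.** *We have $\mathrm{Sol}(w)=\mathrm{Sol}(w^*)$. For $Q$-preorders, $\mathrm{Sol}(d)\subseteq\mathrm{Sol}(d')$ if and only if $d'\le d$, and the projection of $\mathrm{Sol}(d)$ to $Y\subseteq X$ is $\mathrm{Sol}(d|_Y)$.*

*Proof.* The first assertion, and the implication from $d'\le d$, are immediate. The map $d(x,-)$ is in $\mathrm{Sol}(d)$, and if it is in $\mathrm{Sol}(d')$, then $d'(x,y)\le d(x,y)$ for all $y$. A member $f$ of $\mathrm{Sol}(d|_Y)$ extends to the member $x\mapsto\bigvee_{y\in Y}f(y)d(y,x)$ of $\mathrm{Sol}(d)$. $\dashv$

So $\mathrm{Sol}$ gives isomorphisms

$$\mathit{SplPre}(Q)\cong\mathcal P(\{L_q\mid q\in Q\}),\qquad \mathit{Gen}(Q)\cong\mathcal P(\{E_q\mid q\in Q\}),$$

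and both sets of relations are plain bases. We identify the categories along these isomorphisms.

## 3. The category $\mathcal F(\Gamma)$

Let $\Gamma$ be finite. Let $\mathcal F(\Gamma)$ be the prop freely generated by a special (i.e. separable) commutative Frobenius monoid on the object $1$, and an arrow $k\to0$ for each $k$-ary $R\in\Gamma$. By [BGKSZ], its arrows from $n$ to $m$ are the isomorphism classes of finite $\Gamma$-labelled hypergraphs with maps from $n$ and $m$ into the vertices, composed by gluing.

We write such hypergraphs as formulas (cf. [BSS]). The vertices of a formula are its context variables and bound variables, identified as its equalities prescribe. Each occurrence of an atom $R(\bar x)$ is an edge. We do not distinguish formulas whose hypergraphs are isomorphic by a map respecting the context. So the laws of equality, prenexing and the rearrangement of conjuncts are built in.

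Composing and adding arrows amounts to substitution of variables, conjunction and existential quantification. Conversely, these three operations are obtained by composing and adding with Frobenius arrows. So a set $\mathcal E$ of equations generates the least equivalence relation $\equiv$ on formulas that contains $\mathcal E$ and is closed under the three operations. Explicitly, $\varphi\equiv\psi$ when the two are connected by *steps*

$$\exists\bar z\,(\chi\ \&\ \alpha)\ \longmapsto\ \exists\bar z\,(\chi\ \&\ \beta),$$

where $\chi$ is quantifier-free and $\alpha\equiv\beta$ is a substitution instance of a member of $\mathcal E$, read in either direction. The bound variables of $\alpha$ and $\beta$ do not occur in $\chi$.

An equation is *true* when its sides are equivalent. A set $\mathcal E$ of true equations is *complete* when $\varphi\equiv\psi$ for all equivalent $\varphi$ and $\psi$. This says that the functor from $\mathcal F(\Gamma)/\mathcal E$ to $\mathcal P(\Gamma)$ is an isomorphism. By the usual Tietze argument, finite presentability of a prop does not depend on the finite generating set. So $\mathcal P(\Gamma)$ is finitely presented if and only if a finite complete $\mathcal E$ exists, and we may replace $\Gamma$ by any finite set that defines the same relations.

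We always assume the equations

$$(0\cdot0)\quad\exists y\,\top\equiv\top,\qquad\qquad(\mathit{idemp})\quad R(\bar x)\ \&\ R(\bar x)\equiv R(\bar x).$$

By $(\mathit{idemp})$, all the true equations with a bounded number of variables follow from finitely many. We call such a family *bounded*, and assume bounded families freely. By $(0\cdot0)$, an unused variable may be added to a context and removed again.

An *ordered presentation* has inequations in place of equations. They generate a preorder $\lesssim$ closed under the same operations, which is required to coincide with inclusion of the defined relations. Here too the choice of finitely many generators is immaterial. The inequations

$$(\mathit{weak})\qquad R(\bar x)\lesssim\top,\qquad x=y\lesssim\top,$$

with $(0\cdot0)$, give $\varphi\lesssim\top$ for every $\varphi$. In their presence it is enough to derive all true equations, as pairs of inequations: if $\varphi$ implies $\psi$, then $\varphi\equiv\varphi\ \&\ \psi\lesssim\psi$. In particular, a finite presentation yields a finite ordered presentation.

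## 4. Quantifier-free normal form

To prove completeness we will show that equivalent quantifier-free formulas are provably equal, and that quantifiers can be eliminated one at a time. The two lemmata of this section take care of the first part.

**Plain Basis Lemma.** *If $\Gamma$ is a finite plain basis, then finitely many true equations yield $\varphi\equiv\psi$ for all equivalent quantifier-free $\varphi$ and $\psi$.*

*Proof.* Let $y$ be a variable of $\varphi$. For each set $S$ of at most $|A|$ atoms of $\varphi$ containing $y$, choose a quantifier-free $\rho_S$ equivalent to $\exists y\bigwedge S$, in the other variables of $S$. The equations $\bigwedge S\equiv\bigwedge S\ \&\ \rho_S$ make a bounded family.

Let $\varphi'$ be the conjunction of all the $\rho_S$ and of the atoms of $\varphi$ without $y$. Then $\varphi\equiv\varphi\ \&\ \varphi'$. Moreover, $\varphi'$ is equivalent to $\exists y\,\varphi$, because a family of subsets of $A$ with empty intersection has a subfamily of size at most $|A|$ with empty intersection.

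Let $\alpha$ be an atom of $\psi$. Repeating the construction for all the variables outside $\alpha$, we get $\varphi\equiv\varphi\ \&\ \varphi''$, where $\varphi''$ has only variables of $\alpha$ and implies $\alpha$. The equations $\varphi''\equiv\varphi''\ \&\ \alpha$ are bounded. Hence $\varphi\equiv\varphi\ \&\ \alpha$. So $\varphi\equiv\varphi\ \&\ \psi$, and symmetrically $\psi\equiv\varphi\ \&\ \psi$. $\dashv$

Suppose next that $\Gamma$ consists of the graphs of the finitely many operations of an algebra on $A$. For each operation $f$ assume

$$\exists z\,(z=f(\bar x))\equiv\top,\qquad z=f(\bar x)\ \&\ z'=f(\bar x)\ \equiv\ z=f(\bar x)\ \&\ z=z'.$$

For a term $t$, let $z=t$ be the formula with one bound variable for each proper compound subterm of $t$. Let $\varphi(t)$ be $\exists z\,(z=t\ \&\ \varphi(z))$. By induction the two equations hold for all terms, so that subterms may be introduced, shared and discarded. It follows that substitution of terms preserves $\equiv$ and commutes with $\&$, $\exists$ and further substitution. It follows also that

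$$(t=t)\equiv\top,\qquad s=t\ \&\ \varphi(s)\ \equiv\ s=t\ \&\ \varphi(t).$$

A *system* is a conjunction of equalities between terms. Every quantifier-free formula is a system.

**Term Lemma.** *If the quasi-identities of the algebra have a finite basis, then finitely many true equations yield $\varphi\equiv\psi$ for all equivalent systems $\varphi$ and $\psi$.*

*Proof.* For each $\alpha\Rightarrow\beta$ in the basis assume $\alpha\equiv\alpha\ \&\ \beta$. We may take the context to be nonempty. The pairs $(s,t)$ with $\varphi\equiv\varphi\ \&\ s=t$ form a congruence on the algebra of terms in this context. The quotient satisfies the basis, and hence all the quasi-identities of our algebra. The variables satisfy $\varphi$ in the quotient, so they satisfy $\psi$ there. Thus $\varphi\equiv\varphi\ \&\ \psi$, and we conclude by symmetry. $\dashv$

Every two-element algebra with finitely many operations satisfies the hypothesis ([Ra], [Go]). We need only elementary cases: Boolean algebras, bounded semilattices, and sets or affine spaces over $\mathbb F_2$, possibly with constants and an involution $\neg$. In an affine space $\neg$ is required to be a translation. The models of the usual laws embed in powers of the two-element algebra, once we add $x=\neg x\Rightarrow y=z$ and $0=1\Rightarrow y=z$ where these make sense.

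## 5. Interpolation and the presentation of $\mathit{SplPre}(Q)$

Let $A$ be a lattice whose order $\le$ is in $\langle\Gamma\rangle$. A formula $U(\bar x,y)$ is a *lower bound* on $y$ if, for every value of $\bar x$, the values of $y$ that satisfy it form a principal filter or the empty set. *Upper bounds* $D(\bar x,y)$ are defined dually.

Fix a finite list of bounds that contains $x\le y$, $y\le x$ and $\top$, the last counted as a bound of both kinds. Below, $U_i$ and $D_j$ are members of the list with variables other than $y$ substituted for $\bar x$.

**Interpolation Lemma.** *Finitely many true equations yield, for all $n,m\ge1$,*

$$(n\cdot m)\qquad \exists y\,\Big(\bigwedge_{i\le n}U_i\ \&\bigwedge_{j\le m}D_j\Big)\equiv\bigwedge_{i,j}\exists y\,(U_i\ \&\ D_j).$$

*Proof.* Assume $(n\cdot m)$ for $n,m\le2$. These equations are true, since if $a_i\le b_j$ for all $i$ and $j$, then $\bigvee a_i$ lies between the $a_i$ and the $b_j$. Assume also the following true equations and their duals:

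$$(\mathit{split})\qquad U_1(y)\ \&\ U_2(y)\equiv\exists z\,(U_1(z)\ \&\ U_2(z)\ \&\ z\le y),$$

$$(\mathit{abs})\qquad\exists y\,(z\le y\ \&\ D(y))\equiv D(z).$$

We use induction on $n+m$. If $n>2$, then by $(\mathit{split})$ the left-hand side is equal to

$$\exists z\,\Big(U_1(z)\ \&\ U_2(z)\ \&\ \exists y\,\big(z\le y\ \&\bigwedge_{i\ge3}U_i\ \&\bigwedge_jD_j\big)\Big).$$

By $((n-1)\cdot m)$ and $(\mathit{abs})$ this is equal to

$$\exists z\,\Big(U_1(z)\ \&\ U_2(z)\ \&\bigwedge_jD_j(z)\Big)\ \&\bigwedge_{i\ge3,\ j}\exists y\,(U_i\ \&\ D_j),$$

and $(2\cdot m)$ finishes the derivation. The case $m>2$ is dual. $\dashv$

Since $\top$ is in the list, the lemma applies also when $y$ has no bounds of one kind. Logically, $(n\cdot m)$ is Fourier–Motzkin or Davis–Putnam elimination, and $(2\cdot2)$ is Riesz interpolation.

Consider now the following true equations, for $q,r,q_i,r_j\in Q$:

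$$(Q1)\qquad L_0(x,y)\equiv\top,\qquad L_1(x,x)\equiv\top,\qquad L_q(x,y)\ \&\ L_r(x,y)\equiv L_{q\vee r}(x,y),$$

$$(Q2)\qquad L_1(x,y)\ \&\ L_1(y,x)\equiv x=y,$$

$$(Q3)\qquad\exists y\,\Big(\bigwedge_{i=1,2}L_{q_i}(x_i,y)\ \&\bigwedge_{j=1,2}L_{r_j}(y,z_j)\Big)\equiv\bigwedge_{i,j}L_{q_ir_j}(x_i,z_j).$$

The atoms $L_q(x,y)$ and $L_q(y,x)$ are lower and upper bounds on $y$, and $L_q(y,y)\equiv\top$ by $(Q1)$. All the assumptions in the proof of the Interpolation Lemma follow from $(Q1)$ and $(Q3)$, by taking suitable weights to be $0$ or $1$. So does $\exists y\,(L_q(x,y)\ \&\ L_r(y,z))\equiv L_{qr}(x,z)$. Since $(Q2)$ removes equalities, we can eliminate every quantifier.

Next, $(Q2)$ shows that $L_q(x,y)\ \&\ L_r(y,z)$ is equal to

$$\exists y'\,\big(L_q(x,y')\ \&\ L_1(y,y')\ \&\ L_r(y',z)\ \&\ L_1(y',y)\big).$$

By $(Q3)$ and $(Q1)$ this is equal to $L_q(x,y)\ \&\ L_r(y,z)\ \&\ L_{qr}(x,z)$. So every quantifier-free formula is equal to $\bigwedge_{x,y}L_{d(x,y)}(x,y)$ for a $Q$-preorder $d$ on its context. By the Representation Lemma, equivalent formulas lead to the same $d$. We have proved the following.

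**Theorem 1.** *For every $Q$, the prop $\mathit{SplPre}(Q)$ is presented by a special commutative Frobenius monoid and the generators $L_q$, with the equations $(0\cdot0)$ and $(Q1)$–$(Q3)$.*

## 6. Removing constants

In this section and the next two, $A=\{0,1\}$.

**Constants Lemma.** *Let $\Gamma$ be finite, and suppose every binary polymorphism $f$ with $f(0,0)=f(1,1)$ is constant. Let $\Gamma'$ be $\Gamma$ with the relations $x=0$ and $x=1$ added. If $\mathcal P(\Gamma')$ is finitely presented, then so is $\mathcal P(\Gamma)$.*

*Proof.* We simulate the constants by two variables $u$ and $v$. The relation

$$G=\{(f(0,0),f(0,1),f(1,1))\mid f\text{ a binary polymorphism of }\Gamma\}$$

is preserved by all polymorphisms, so we may suppose it is in $\Gamma$. Put

$$\gamma(u,v;z_1,\dots,z_n)=G(u,u,v)\ \&\bigwedge_iG(u,z_i,v).$$

The atom $G(u,u,v)$ holds exactly when $(u,v)=(e(0),e(1))$ for a unary polymorphism $e$. There are then three possibilities.

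1. $(u,v)=(0,1)$, and $G(u,z,v)$ holds for both values of $z$.
2. $(u,v)=(1,0)$, negation is a polymorphism, and $G(u,z,v)$ holds for both values of $z$.
3. $u=v=c$, the constant $c$ is a polymorphism, and by our hypothesis $G(u,z,v)$ holds only for $z=c$.

From this we read off that the following equations are true, and we assume them:

$$\exists u,v\ \gamma(u,v;z_1,\dots,z_n)\equiv\top\qquad(n\le3),$$

$$\gamma(u,v;z_1,z_2,z_3)\equiv\exists u',v'\,\big(\gamma(u,v;u',v')\ \&\ \gamma(u',v';z_1,z_2,z_3)\big).$$

In the second equation, from left to right take $(u',v')=(u,v)$. From right to left only $u=v$ needs attention, and then all the variables have the same value.

The first equation now follows for every $n$, by induction. For $n>3$ the second equation turns $\gamma(u,v;z_1,\dots,z_n)$ into

$$\exists u',v'\,\big(\gamma(u,v;u',v',z_4,\dots,z_n)\ \&\ \gamma(u',v';z_1,z_2,z_3)\big).$$

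We erase $u,v$ by the induction hypothesis, and then $u',v'$ by the case $n=3$.

For a $\Gamma'$-formula $\varphi=\exists\bar y\,\varphi_0$ in the context $\bar x$, with $\varphi_0$ quantifier-free, define

$$\varphi^G=\exists\bar y\,\big(\varphi_0'\ \&\ \gamma(u,v;\bar x,\bar y)\big),$$

where $\varphi_0'$ has $z=u$ in place of $z=0$, and $z=v$ in place of $z=1$. If $\varphi$ and $\psi$ are equivalent, then so are $\varphi^G$ and $\psi^G$. Indeed, in case 1 these say what $\varphi$ and $\psi$ say. In case 2 they say the same of the negated variables. In case 3 both say that all the variables of $\bar x$ equal $c$. In the remaining cases both are false.

Assume $\alpha^G\equiv\beta^G$ for each member $\alpha\equiv\beta$ of a finite complete set for $\Gamma'$. Up to $(\mathit{idemp})$, the translation respects isomorphism of formulas, conjunction and quantification. It respects substitution up to conjoining $\gamma$ for the new context. So the pairs $(\varphi,\psi)$ with $\varphi^G\equiv\psi^G$ form a congruence, which therefore contains all pairs of equivalent formulas.

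If $\varphi$ is a $\Gamma$-formula, then

$$\exists u,v\ \varphi^G=\exists\bar y\,\big(\varphi_0\ \&\ \exists u,v\ \gamma(u,v;\bar x,\bar y)\big)\equiv\varphi.$$

Hence equivalent $\Gamma$-formulas are provably equal. $\dashv$

## 7. Disjunction without implication

Let $\mathrm{OR}_j$ be the relation $x_1\vee\dots\vee x_j$. In this section $\Gamma$ consists of $\mathrm{OR}_1,\dots,\mathrm{OR}_k$, for some $k\ge2$, possibly together with $x=0$. The equation

$$(\vee_N)\qquad\exists y\bigwedge_{i\le N}(y\vee x_i)\equiv\top$$

is true for every $N$.

A vertex $y$ of a formula in the context $x_1,\dots,x_N$ is a *hub* if the satisfying assignments of all the vertices, restricted to $y,x_1,\dots,x_N$, are exactly the solutions of $\bigwedge_i(y\vee x_i)$.

**Hub Lemma.** *A hub lies on at least $N$ edges.*

*Proof.* Let $Z$ be the set of vertices that carry an edge $x=0$. The vertices $y,x_1,\dots,x_N$ are distinct and outside $Z$, by the definition of a hub.

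For a set $S$ of vertices, let $f_S$ be $0$ on $Z\cup S$ and $1$ elsewhere. If some satisfying assignment vanishes on $S$, then $f_S$ is satisfying, because the clauses are positive. So $f_{\{y\}}$ and $f_{\{x_i\}}$ are satisfying, while $f_{\{y,x_i\}}$ is not. Hence some clause has all its vertices in $Z\cup\{y,x_i\}$, and contains both $y$ and $x_i$. These clauses are different for different $i$. $\dashv$

**Proposition.** *The prop $\mathcal P(\Gamma)$ is not finitely presented, but it has a finite ordered presentation.*

*Proof.* Let $\mathcal E$ be a finite set of true equations, and let $N$ exceed the number of atoms on every side of every member of $\mathcal E$. Consider a step from $\exists\bar z\,(\chi\ \&\ \alpha)$ to $\exists\bar z\,(\chi\ \&\ \beta)$, in the context $x_1,\dots,x_N$, and suppose the first formula has a hub.

A vertex that consists only of bound variables of $\alpha$ lies only on edges of $\alpha$. By the Hub Lemma it is not a hub. So the hub is named by a variable of $\bar z$. Since $\alpha$ and $\beta$ are equivalent, the same variable names a hub of the second formula.

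The left-hand side of $(\vee_N)$ has a hub, and $\top$ has none. So $(\vee_N)$ does not follow from $\mathcal E$.

For the ordered presentation, add $\bot$ to $\Gamma$ if $x=0$ is present. We then have a plain basis, as the following elimination also shows. By the Plain Basis Lemma and Section 3, it is enough to eliminate a quantifier $\exists y$ with the help of $(\mathit{weak})$.

An equality between $y$ and another variable eliminates $y$ at once. If $y=0$ is a conjunct, bounded equations delete $y$ from every clause, and then $\exists y\,(y=0)\equiv\top$. Otherwise the atoms containing $y$ make a conjunction $\chi$ of positive clauses. Bounded equations give $\mathrm{OR}_1(y)\equiv\mathrm{OR}_1(y)\ \&\ \chi$, one clause at a time. So

$$\top\equiv\exists y\,\mathrm{OR}_1(y)\equiv\exists y\,(\mathrm{OR}_1(y)\ \&\ \chi)\lesssim\exists y\,\chi\lesssim\top.\qquad\dashv$$

## 8. The Boolean categories

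We use Post's classification [Po] in its relational form ([BRSV], with the plain bases of [CKZ]). Write $m(x,y,z)$ for $x+y+z$ modulo $2$. For finite $\Gamma$, up to exchanging $0$ and $1$, the set $\langle\Gamma\rangle$ is of one of five kinds. The standard names are in brackets, with $k\ge2$, and $\bot$ counts as the empty clause.

- **(A)** It has a finite plain basis of clauses, which includes $x\le y$. $[IM,\ IM_0,\ IM_1,\ IM_2,\ ID_2,\ IS^k_{00},\ IS^k_{01}]$
- **(B)** It is generated by the graphs of some of the operations $m,\neg,0,1$. $[IBF,\ IR_0,\ IR_1,\ IR_2,\ ID,\ ID_1,\ IL,\ IL_0,\ IL_1,\ IL_2,\ IL_3]$
- **(C)** Its polymorphisms are generated by meet and possibly some constants. $[IE,\ IE_0,\ IE_1,\ IE_2]$
- **(D)** Each of its polymorphisms depends on at most one argument. $[II,\ II_0,\ II_1,\ BR,\ IN,\ IN_2]$
- **(E)** It is generated by one of the sets of Section 7. $[IS_0^k,\ IS_{02}^k]$

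We show that $\mathcal P(\Gamma)$ is finitely presented for the first four kinds.

*Kind (A).* Take $\Gamma$ to be the plain basis. By the Plain Basis Lemma it is enough to eliminate a quantifier $\exists y$. An equality between $y$ and another variable does this at once. Every clause containing $y$, with any pattern of repeated variables, is a lower or an upper bound on $y$. The Interpolation Lemma leaves formulas $\exists y\,(U\ \&\ D)$, and bounded equations make these quantifier-free.

*Kind (B).* By the Term Lemma it is enough to show that $\exists y\,\varphi$ is equal to a system whenever $\varphi$ is a system. We may suppose that the context has a variable $w$ other than $y$. All terms denote affine functions.

Suppose that in every equality of $\varphi$ either both sides depend on $y$ or neither does. Then $\varphi(y)\equiv\varphi(w)$, and $(0\cdot0)$ applies.

Otherwise $\varphi$ contains $s(y)=t(y)$, where $s$ depends on $y$ and $t$ does not. This equality is equivalent to $y=r$ for a term $r$ without $y$. If $m$ is available, take $r=m(s(w),t(w),w)$. If not, $s$ denotes $y$ or $\neg y$, and we take $t(w)$ or $\neg t(w)$. Then $\exists y\,\varphi\equiv\exists y\,(y=r\ \&\ \varphi(r))\equiv\varphi(r)$.

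*Kind (C).* The polymorphisms are monotone, so the hypothesis of the Constants Lemma holds. After the constants are added, the polymorphisms are the nonempty meets of variables. So we may take $\Gamma$ to consist of the graphs of meet, $0$ and $1$, and use the Term Lemma. Write meet as a product, and read $s\le t$ as $st=s$.

Every system is equivalent, and hence equal, to a conjunction of equalities without $y$ and of conditions

$$a_i\le y,\qquad b_jy\le c_j,$$

where $a_i,b_j,c_j$ are terms without $y$. We may include $0\le y$ and $1y\le1$, so that both kinds occur. These conditions arise by substituting terms into the lower bound $x\le y$ and the upper bound $x'y\le x''$. The Interpolation Lemma and the true equation

$$\exists y\,(x\le y\ \&\ x'y\le x'')\equiv xx'\le x''$$

therefore eliminate $y$.

*Kind (D).* The hypothesis of the Constants Lemma holds again. After the constants are added, the only polymorphisms are the projections, and every relation is definable. So we may take $\Gamma$ to consist of the graphs of the operations of Boolean algebra. By the Term Lemma every system is equal to $ay\vee b(\neg y)=0$, for terms $a$ and $b$ without $y$. It remains to substitute $a$ and $b$ into Boole's equation

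$$\exists y\,(xy\vee x'(\neg y)=0)\equiv(xx'=0).$$

The five kinds are separated by a simple criterion. In (A) and (C) the relation $\le$ is definable. In (B) all relations are affine, so neither $x\vee y$ nor $\neg x\vee\neg y$ is definable. In (D) either all polymorphisms are monotone, and $\le$ is definable, or negation is a polymorphism, and neither of the two clauses is definable. In (E) the relation $x\vee y$ is definable. The relation $\le$ is not, because no nontrivial atom of the plain basis holds at all three of $(0,0)$, $(0,1)$ and $(1,1)$. Together with Sections 3 and 7, this gives our main result.

**Theorem 2.** *Let $\Gamma$ be a finite set of nonempty Boolean relations.*

1. *The prop $\mathcal P(\Gamma)$ is finitely presented if and only if $\Gamma$ defines $x\le y$, or defines neither $x\vee y$ nor $\neg x\vee\neg y$.*
2. *The prop $\mathcal P(\Gamma)$ always has a finite ordered presentation.*

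If $\langle\Gamma\rangle$ is not finitely generated, then neither is $\mathcal P(\Gamma)$. So the theorem settles the question for the whole of Post's lattice.

The restriction to nonempty relations is harmless. If $\Gamma$ does not define $\bot$, we may adjoin it with the equations saying that $\bot$ absorbs every atom. A formula is then unsatisfiable exactly when it contains $\bot$. No derivation between satisfiable formulas meets $\bot$, so both assertions persist.

## 9. The category $\mathit{Gen}(Q)$

Here $\Gamma=\{E_q\mid q\in Q\}$. Suppose first that $qq=q$ for all $q$. Then every $E_q$ is an equivalence relation, and the equations

$$E_q(x,y)\ \&\ E_q(x',y)\equiv E_q(x,y)\ \&\ E_q(x,x')$$

are true. Together with reflexivity and symmetry, they leave a variable $y$ on at most one edge for each $q$. A bounded equation then eliminates $y$. By the Plain Basis Lemma, $\mathit{Gen}(Q)$ is finitely presented.

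Suppose now that $a=qq$ differs from $q$, so that $a<q$. By the Representation Lemma, the inequation

$$(\ast_N)\qquad\bigwedge_{i<j\le N}E_a(x_i,x_j)\lesssim\exists y\bigwedge_{i\le N}E_q(x_i,y)$$

is true for every $N$. For each $k\ge1$ we build a structure that satisfies all true inequations with at most $k$ variables, and violates some $(\ast_N)$. The construction uses the one-point extensions familiar from hyperconvex spaces (cf. [JMP]).

Let $h(u)$ be the greatest number of steps in a strictly increasing chain from $u$ to $1$. Take $N>k^{h(a)}$, and start with points $x_1,\dots,x_N$ and $d(x_i,x_j)=a$ for $i\ne j$.

Call points $z_1,\dots,z_l$ and weights $r_1,\dots,r_l$, with $l\le k$, *compatible* if $r_ir_j\le d(z_i,z_j)$ for all $i$ and $j$. For a compatible family we can adjoin a point $y$, putting for every old point $z$

$$d(y,z)=d(z,y)=\bigvee_jr_j\,d(z_j,z).$$

Compatibility gives $d(z,y)\,d(y,z')\le d(z,z')$, and the other transitivity conditions are immediate. So we still have a $Q$-equivalence, and $r_j\le d(y,z_j)$.

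Adjoin countably many points, one at a time, so that every compatible family is eventually treated. Let $B$ be the result, with points at value $1$ identified. Interpret $E_r(z,z')$ in $B$ as $r\le d(z,z')$.

**Lemma 1.** *Every true inequation with at most $k$ variables holds in $B$.*

*Proof.* In both $B$ and $Q$, the relation $E_1$ is equality, each $E_r$ is reflexive and symmetric, and $E_r\ \&\ E_s$ is $E_{r\vee s}$. In both, for $l\le k$,

$$\exists y\bigwedge_{j\le l}E_{r_j}(z_j,y)\quad\text{if and only if}\quad\bigwedge_{i,j}E_{r_ir_j}(z_i,z_j).$$

So the same quantifier elimination is valid in both, and it introduces no variables. A true inequation between quantifier-free formulas says that $\mathrm{Sol}(w)\subseteq\mathrm{Sol}(w')$, i.e. that $w'\le w^*$. It then holds in every $Q$-equivalence. $\dashv$

For $u\ge a$ and a point $z$, let $I_u(z)=\{i\mid d(z,x_i)\not\le u\}$.

**Lemma 2.** *For all $z$ and all $u\ge a$ we have $|I_u(z)|\le k^{h(u)}$.*

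*Proof.* We use induction on the order in which the points were adjoined, for all $u$ at once. At the start, $I_u(x_j)\subseteq\{j\}$.

Let $y$ be adjoined for $z_1,\dots,z_l$ and $r_1,\dots,r_l$. Let $u_j$ be the greatest element with $r_ju_j\le u$. Then $u_j\ge u$, and

$$I_u(y)=\bigcup_jI_{u_j}(z_j).$$

If $u_j>u$ for all $j$, this union has at most $k\cdot k^{h(u)-1}$ elements.

Suppose $u_j=u$ for some $j$. Then $d(y,x_i)\not\le u$ implies $r_j\,d(y,x_i)\not\le u$. Since $r_j\,d(y,x_i)\le d(z_j,x_i)$, we get $I_u(y)\subseteq I_u(z_j)$, and the induction hypothesis applies. $\dashv$

A point $y$ with $q\le d(y,x_i)$ for all $i$ would have $|I_a(y)|=N$, contrary to Lemma 2. So $(\ast_N)$ fails in $B$. The inequations that hold in $B$ are closed under derivation. Hence, by Lemma 1, no finite set of true inequations yields every $(\ast_N)$. We have proved the following.

**Theorem 3.** *The following are equivalent: $\mathit{Gen}(Q)$ is finitely presented; $\mathit{Gen}(Q)$ has a finite ordered presentation; $qq=q$ for every $q\in Q$.*

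Take $Q=\{0,\dots,p\}$, for $p\ge2$, with the product $\max(0,x+y-p)$, which is not idempotent. Then $E_{p-j}$ is the relation $|x-y|\le j$, the $j$-fold composite of $|x-y|\le1$. So the second part of Theorem 2 is sharp.

**Corollary.** *On every finite set with at least three elements there is a binary relation $R$ such that $\mathcal P(\{R\})$ has no finite ordered presentation.*

## 10. The maximality of the Boolean categories

Došen and Petrić proved in [DP, Section 16] that $\mathit{SplPre}$ and $\mathit{Gen}$ admit no new equation without collapsing. This holds for all the Boolean categories, whether or not they are finitely presented. A similar phenomenon for two-element algebras is in [Ra].

**Theorem 4.** *Let $\Gamma$ be any set of nonempty Boolean relations. A congruence $\approx$ of the prop $\mathcal P(\Gamma)$ that identifies two different arrows identifies all arrows with the same source and target.*

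*Proof.* Let $R\approx S$, with a tuple $t\in R\setminus S$. Let $K$ be the set of pairs $(e(0),e(1))$, for $e$ a unary polymorphism. It is the least member of $\langle\Gamma\rangle$ containing $(0,1)$.

In $R$ and $S$, substitute $u$ at the places where $t$ has $0$, and $v$ at the places where it has $1$. Then conjoin $K(u,v)$. We obtain $K\approx K'$, where $K'\subseteq K$ and $(0,1)\notin K'$. If $(1,0)$ were in $K'$, negation would be a polymorphism, and $(0,1)$ would be in $K'$ too. So $K'(u,v)$ implies $u=v$.

Suppose there is no constant polymorphism. Then $K'$ is empty, and quantifying $u$ and $v$ gives $\top\approx\bot$. By conjoining, every relation is identified with the empty one.

Suppose the constant $0$ is a polymorphism; the case of $1$ is dual. Then $K$ contains $(0,0)$ and $(0,1)$, so in the context $x,y$ we have

$$\top=\exists w\,(K(w,x)\ \&\ K(w,y))\approx\exists w\,(K'(w,x)\ \&\ K'(w,y)).$$

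The right-hand side implies $x=y$. Conjoining $x=y$ to both sides, we conclude that $\top\approx(x=y)$. Every $T\in\langle\Gamma\rangle$ is now nonempty, since it contains the zero tuple. Therefore

$$T(\bar x)=\exists\bar y\,(T(\bar y)\ \&\ \bar x=\bar y)\approx\exists\bar y\,T(\bar y)=\top.\qquad\dashv$$
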